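\documentclass[11pt]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}

\newtheorem{question}{Question}
\newtheorem{conjecture}[question]{Conjecture}
\newtheorem{theorem}[question]{Theorem}
\newtheorem{proposition}[question]{Proposition}
\newtheorem{lemma}[question]{Lemma}
\newtheorem{remark}[question]{Remark}
\newtheorem{claim}[question]{Claim}
\newtheorem{definition}[question]{Definition}
\newtheorem{construction}[question]{Construction}
\numberwithin{question}{section}
\numberwithin{equation}{section}

\title{On a conjecture of Jacobson on triangle packings in one colour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\nu(G)$ be the maximum number of edge-disjoint triangles in a graph $G$, and let $\tau(G)$ be the minimum number of edges whose removal makes $G$ triangle-free. In response to a question of Erd\H{o}s, Jacobson conjectured that $\max\{\nu(G),\nu(\overline G)\}\geq n^2/20-o(n^2)$ for every $n$-vertex graph $G$. We prove the sharp bound $\max\{\tau(G),\nu(\overline G)\}\geq n^2/20-o(n^2)$. Our argument confirms Jacobson's conjecture whenever one of the two graphs can be made triangle-free by deleting at most $n^2/20$ edges, and whenever one of them has asymptotically equal packing and covering numbers. The general case remains open. We also determine asymptotically the least possible value of $\nu(\overline G)$ subject to $\tau(G)\leq xn^2$, for every $x\geq 1/20$.

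\noindent\textbf{MSC class:} 05C35; 05C70; 05C55.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Problem and results}
This paper concerns the number of edge-disjoint triangles that can be found in a single colour class of a two-coloured complete graph. We view the colour classes as a graph $G$ and its complement $\overline G$, and work with the following two parameters.
\begin{definition}
The \emph{packing number} $\nu(G)$ is the maximum number of pairwise edge-disjoint triangles in $G$. The \emph{covering number} $\tau(G)$ is the minimum size of a set of edges meeting every triangle of $G$.
\end{definition}
Clearly $\nu(G)\leq \tau(G)$. Erd\H{o}s~\cite{Erdos97} asked how small $\max\{\nu(G),\nu(\overline G)\}$ can be, and Jacobson proposed an answer.
\begin{conjecture}[Jacobson {\cite[Conjecture 2]{EFGJL01}}]\label{conj: Jacobson}
Every graph $G$ on $n$ vertices satisfies
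\[\max\{\nu(G),\nu(\overline G)\}\geq \frac{n^2}{20}-o(n^2).\]
\end{conjecture}
Our main result bounds the packing number in one colour in terms of the covering number in the other.
\begin{theorem}\label{thm: main}
Every graph $G$ on $n$ vertices satisfies
\[\nu(\overline G)\geq \min\left\{\frac{n^2}{10}-\tau(G),\ \frac{n^2}{12}-\frac23\tau(G)\right\}-o(n^2).\]
\end{theorem}
Both expressions in the minimum equal $n^2/20$ when $\tau(G)=n^2/20$. We therefore obtain Jacobson's constant when one of the two packing numbers is replaced by a covering number.
\begin{theorem}\label{thm: twenty}
If $G$ has $n$ vertices and $\tau(G)\leq n^2/20$, then $\nu(\overline G)\geq n^2/20-o(n^2)$. In particular, every $n$-vertex graph $G$ satisfies
\[\max\{\tau(G),\nu(\overline G)\}\geq \frac{n^2}{20}-o(n^2).\]
\end{theorem}
The constant $1/20$ is best possible, by Construction~\ref{con: pentagon} below. That construction in fact matches Theorem~\ref{thm: main} on a whole interval.
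\begin{definition}
For $x\geq 0$, set
\[f(x):=\liminf_{n\to\infty}\ \frac{1}{n^2}\min\left\{\nu(\overline G):\ |V(G)|=n,\ \tau(G)\leq xn^2\right\}.\]
\end{definition}
\begin{theorem}\label{thm: function}
For every $x\geq 1/20$ we have $f(x)=\max\{1/10-x,\,0\}$.
\end{theorem}
These results fall short of a full proof of Conjecture~\ref{conj: Jacobson}. They show that a counterexample would need a quadratic gap between packing and covering in \emph{both} colours. Indeed, put
\[\Delta:=\min\{\tau(G)-\nu(G),\ \tau(\overline G)-\nu(\overline G)\}.\]
Applying Theorem~\ref{thm: main} to the graph attaining this minimum and rearranging, we get
\begin{equation}\label{eq: gap}
\max\{\nu(G),\nu(\overline G)\}\geq \frac{n^2}{20}-\frac{\Delta}{2}-o(n^2).
\end{equation}

\subsection{Motivation}
If both packing numbers in Conjecture~\ref{conj: Jacobson} are replaced by covering numbers, the statement is easy. A union of two triangle-free graphs is $K_6$-free, so Tur\'an's theorem gives $\tau(G)+\tau(\overline G)\geq n^2/10-O(n)$.

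This inequality for the sum fails as soon as one packing number is involved: a balanced complete bipartite graph $G$ has $\tau(G)=0$ and $\nu(\overline G)\leq n^2/12$. Thus no bound on the sum can give more than $n^2/24$ for the larger of the two terms. Tyomkyn~\cite{Tyomkyn21} remarked that the averaging method used in earlier work is unlikely to reach Conjecture~\ref{conj: Jacobson}, and that a new idea would be needed. Theorem~\ref{thm: twenty} already has to get past the bipartite example, and doing so is the main task of this paper.

\subsection{Previous work and extremal constructions}
Most earlier work concerns Erd\H{o}s's conjecture that $\nu(G)+\nu(\overline G)\geq n^2/12-o(n^2)$. Lower bounds were given by Erd\H{o}s, Faudree, Gould, Jacobson and Lehel~\cite{EFGJL01} and by Keevash and Sudakov~\cite{KeevashSudakov04}. The case where $G$ is triangle-free was proposed by Alon and Linial (see~\cite{KeevashSudakov04}), studied by Yuster~\cite{Yuster07} and resolved by Tyomkyn~\cite{Tyomkyn21}. Gruslys and Letzter~\cite{GruslysLetzter20} then proved Erd\H{o}s's conjecture in general. Both of these last two proofs use computer searches.

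The theorem of Gruslys and Letzter gives Conjecture~\ref{conj: Jacobson} with $1/24$ in place of $1/20$, and their stability theorem improves this constant by an unspecified positive amount. Their theorem, like Tyomkyn's, also yields $f(x)\geq 1/12-x$, and hence the conclusion $\nu(\overline G)\geq n^2/20-o(n^2)$ under the stronger hypothesis $\tau(G)\leq n^2/30$. Theorem~\ref{thm: main} improves this bound on $f(x)$ for every $0<x<1/10$. Its proof uses neither of these theorems and involves no computer search.

The second term in Theorem~\ref{thm: main} is related to a result of Kr\'al', Lidick\'y, Martins and Pehova~\cite{KLMP19}, according to which $\nu(H)\geq \frac23(e(H)-k^2/4)-o(k^2)$ for $k$-vertex graphs $H$. If $G$ can be made \emph{bipartite} by deleting $t$ edges, then applying this inside each part gives $\nu(\overline G)\geq n^2/12-2t/3-o(n^2)$.

The following is the standard example for Conjecture~\ref{conj: Jacobson} (see~\cite{GruslysLetzter20,Tyomkyn21}).
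\begin{construction}\label{con: pentagon}
Take a balanced blow-up of the $5$-cycle on $n$ vertices, and form $G$ by adding any $t$ of the $n^2/10-O(n)$ pairs that lie inside its parts.
\end{construction}
Every triangle of $G$ or of $\overline G$ has an edge inside a part, so $\tau(G)\leq t$ and $\nu(\overline G)\leq n^2/10-t$. Together with Theorem~\ref{thm: main}, this proves Theorem~\ref{thm: function}. A second example shows that the threshold $1/20$ in Theorem~\ref{thm: function} cannot be replaced by anything smaller than $1/25$.
\begin{construction}\label{con: four parts}
Given $\eta\in[0,1]$, partition $n$ vertices into sets $A,B_1,B_2,C$ of sizes $3n/5$, $(1-\eta)n/5$, $(1-\eta)n/5$ and $2\eta n/5$, up to rounding. Let $G$ consist of all pairs with exactly one end in $A$, together with cliques on $B_1$ and $B_2$.
\end{construction}
Here $\tau(G)\leq xn^2+O(n)$, where $x=(1-\eta)^2/25$. Give weight $1/3$ to the pairs inside $A$ and inside $C$, and weight $1/2$ to the pairs between $C$ and $B_1\cup B_2$. Every triangle of $\overline G$ receives weight at least $1$, and summing the weights gives $\nu(\overline G)\leq (1/10-x-\eta^2/75)n^2+O(n)$.

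\subsection{Proof ideas and organisation of the paper}
As in~\cite{GruslysLetzter20,KeevashSudakov04,Tyomkyn21}, we first pass to a fractional problem. We then minimise the larger of two linear combinations of the covering and packing densities. At a minimiser there is a multiplier $\kappa\in[0,1]$, over which we have no control. It determines a cost for each pair of vertices, and in a counterexample every vertex has small total cost.

Rounding the weights of the minimiser produces a multigraph with multiplicities $0$, $1$ and $2$. The rounding rests on complementary slackness for fractional triangle covers, a tool used by Krivelevich~\cite{Krivelevich95}. By Motzkin--Straus symmetrisation~\cite{MotzkinStraus65}, we find five vertices that span at most one edge of this multigraph. Summing degrees over a small configuration is a familiar device in multigraph Tur\'an problems (see for instance~\cite{FalgasRavry21,FurediKundgen02}). Applied to our five vertices, it gives an immediate contradiction only when $\kappa=0$. For $\kappa>0$ we use it to split most of the vertices into five classes. We show that these classes force the covering density above the packing density, which is incompatible with $\kappa$ being positive.

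Notation is fixed in the next subsection. In \textbf{Section~\ref{sec: prelim}} we set up the weighted problem and record the properties of a minimiser. In \textbf{Section~\ref{sec: nbhd}} we prove three lemmas by summing degrees over two or four vertices. In \textbf{Section~\ref{sec: proof}} we find the five vertices and complete the proof. Open problems are discussed in \textbf{Section~\ref{sec: further}}.

\subsection{Notation}
We write $xy$ for a pair of vertices, allowing $x=y$. All functions on pairs are symmetric, and a sum $\sum_{x,y}$ runs over ordered pairs, including those with $x=y$. The neighbourhood of $v$ in a graph $T$ is $N_T(v)$. Given a vertex weighting $\mu$ and a set $S$ of vertices, we call $\mu(S):=\sum_{x\in S}\mu(x)$ the \emph{mass} of $S$. All $o(n^2)$ terms are uniform over $n$-vertex graphs.

\section{Preliminaries: properties of extremal templates}\label{sec: prelim}
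\subsection{Reduction to a weighted problem}
A \emph{fractional cover} of a graph $H$ is a function $w:E(H)\to[0,1]$ giving each triangle total weight at least $1$. By linear programming duality, the minimum total weight of a fractional cover is the fractional triangle packing number $\nu^*(H)$. We need the following result.
\begin{theorem}[Haxell and R\"odl~\cite{HaxellRodl01}]\label{thm: HR}
Every $n$-vertex graph $H$ satisfies $\nu(H)\geq \nu^*(H)-o(n^2)$.
\end{theorem}
\begin{definition}
Let $T$ be a triangle-free graph on a finite set $V$. A pair $xy$ is \emph{open} if it is not an edge of $T$; in particular $xx$ is open. A \emph{template} on $T$ consists of a probability distribution $\mu$ on $V$ and two functions $w,\gamma$ from pairs to $[0,1]$ such that:
\begin{enumerate}[(i)]
\item $w$ and $\gamma$ vanish on the edges of $T$;
\item $w(xx)=\gamma(xx)=1$ for all $x\in V$;
\item $w(xy)+w(yz)+w(zx)\geq 1$ whenever $xy$, $yz$ and $zx$ are all open.
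\end{enumerate}
Its \emph{covering density} and \emph{packing density} are, respectively,
\[r:=\sum_{x,y}\mu(x)\mu(y)\gamma(xy)\qquad\textrm{and}\qquad b:=\sum_{x,y}\mu(x)\mu(y)\bigl(1-\gamma(xy)\bigr)w(xy).\]
We call $w(xy)$ the \emph{weight} of $xy$. An open pair is \emph{null} if $w(xy)=0$, and \emph{full} if $\gamma(xy)=1$.
\end{definition}
\begin{remark}
Condition (iii) follows from (ii) when two of $x,y,z$ coincide. Since $T$ is triangle-free, two vertices with a common neighbour in $T$ form an open pair, and each vertex is open to at least one end of any edge of $T$. We use these facts without further comment.
\end{remark}
\begin{theorem}\label{thm: template}
Every template satisfies $r+b\geq 1/5$ or $2r+3b\geq 1/2$.
\end{theorem}
\begin{proof}[Deduction of Theorem~\ref{thm: main}]
Let $\Gamma$ be a set of $\tau(G)$ edges such that $T:=G-\Gamma$ is triangle-free, and let $\mu$ be uniform. On $\Gamma$ put $w=\gamma=1$. On $E(\overline G)$ put $\gamma=0$ and let $w$ be a minimum fractional cover of $\overline G$. Three distinct, pairwise open vertices either span an edge of $\Gamma$ or form a triangle of $\overline G$, so this defines a template. It has $r=(2\tau(G)+n)/n^2$ and $b=2\nu^*(\overline G)/n^2$. Now apply Theorems~\ref{thm: template} and~\ref{thm: HR}.
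\end{proof}

\subsection{Properties of extremal templates}
Given $\kappa\in[0,1]$, set
\[\alpha:=\frac{5-\kappa}{2}\qquad\textrm{and}\qquad \beta:=\frac{5+\kappa}{2}=\alpha+\kappa.\]
These numbers satisfy
\begin{equation}\label{eq: constants}
\alpha\geq 2\geq 2\kappa,\qquad \beta\geq 3\kappa,\qquad \alpha\geq \frac{2\beta}{3},\qquad \frac1\alpha+\frac{3}{2\beta}\leq 1,
\end{equation}
where the last inequality holds because $2\alpha\beta-2\beta-3\alpha=\kappa(1-\kappa)/2$.
\begin{definition}
Given a template and $\kappa\in[0,1]$, the \emph{cost} and the \emph{multiplicity} of a pair $xy$ are
\[c(xy):=\min\{\alpha,\ \beta w(xy)\}\qquad\textrm{and}\qquad m(xy):=\begin{cases}0&\textrm{if }w(xy)=0,\\ 1&\textrm{if }0<w(xy)<1,\\ 2&\textrm{if }w(xy)=1.\end{cases}\]
\end{definition}
\begin{proposition}\label{prop: extremal}
If Theorem~\ref{thm: template} is false, then there exist a template and $\kappa\in[0,1]$ for which the following hold:
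\begin{enumerate}[(i)]
\item $\sum_z\mu(z)c(zv)<1/2$ for every vertex $v$;
\item every full pair has weight $1$, and every other open pair has weight at most $\alpha/\beta$;
\item if $\kappa>0$, then $r<1/10$;
\item $\sum_{x,y}\mu(x)\mu(y)m(xy)<1/2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $F_0:=\frac52(r+b)$, $F_1:=2r+3b$ and $F:=\max\{F_0,F_1\}$. Fix a graph $T$ carrying a template with $F<1/2$. By compactness, there is a template on $T$ minimising $F$.

Delete the vertices of mass zero. What remains is a minimiser on the smaller graph, since any template there extends to $T$ by setting $w=\gamma=1$ on the new open pairs. Next, raise the weight of every full pair to $1$. This changes neither $r$ nor $b$.

\textbf{Varying $\mu$ and $\gamma$.} With $w$ fixed, $F_0$ and $F_1$ are polynomials in $(\mu,\gamma)$, which ranges over a convex set. We claim that for some $\kappa\in[0,1]$, the function
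\[F_\kappa:=(1-\kappa)F_0+\kappa F_1=\alpha r+\beta b\]
equals $F$ at our minimiser and has non-negative derivative there in every feasible direction. If $F_0\neq F_1$, take $\kappa\in\{0,1\}$ corresponding to the larger of the two. If $F_0=F_1$, consider the pairs of derivatives of $(F_0,F_1)$ along feasible directions. They form a convex cone in $\mathbb R^2$, which by minimality avoids the open negative quadrant. A separating line through the origin provides $\kappa$.

If $\kappa>0$, then $F_1\geq F_0$, that is, $r\leq b$. Hence $5r\leq F_0<1/2$, proving (iii).

For an open pair with $x\neq y$, the derivative of $F_\kappa$ in $\gamma(xy)$ is $2\mu(x)\mu(y)(\alpha-\beta w(xy))$. Thus $\gamma(xy)<1$ implies $\beta w(xy)\leq\alpha$, which proves (ii). Likewise $\gamma(xy)>0$ implies $\beta w(xy)\geq \alpha$. It follows that $\alpha\gamma+\beta(1-\gamma)w=c$ on all pairs, so that
\[F_\kappa=\sum_{x,y}\mu(x)\mu(y)c(xy).\]
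As all masses are positive, the partial derivatives of this expression in the variables $\mu(v)$ are equal. Therefore $\sum_z\mu(z)c(zv)=F_\kappa<1/2$ for every $v$, proving (i).

\textbf{Varying $w$.} Since $F$ is strictly increasing in $b$, the function $w$ minimises $b$ for the given $\mu$ and $\gamma$. For small $\varepsilon>0$, replace $w$ by $(1+\varepsilon)w-\varepsilon/3$ on the pairs of multiplicity $1$, and leave it unchanged elsewhere. The result is a template. Indeed, an open triple containing a pair of weight $1$ keeps that weight, and any other open triple has new weight at least $(1+\varepsilon)-\varepsilon=1$. By minimality,
\[\sum_{x,y:\ m(xy)=1}\mu(x)\mu(y)\bigl(1-\gamma(xy)\bigr)\bigl(3w(xy)-1\bigr)\geq 0.\]
On all other pairs $m\leq 3w$. Hence $\sum_{x,y}\mu(x)\mu(y)(1-\gamma(xy))m(xy)\leq 3b$. Since $\gamma m\leq 2\gamma$, the sum in (iv) is at most $2r+3b<1/2$.
\end{proof}
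In Sections~\ref{sec: nbhd} and~\ref{sec: proof} we fix a template and a value of $\kappa$ as in Proposition~\ref{prop: extremal}, and work towards a contradiction. Two inequalities will be used repeatedly. By part (i), any vertices $v_1,\ldots,v_k$ satisfy
\begin{equation}\label{eq: averaging}
\sum_z\mu(z)\sum_{j=1}^k c(zv_j)<\frac k2.
\end{equation}
By the definition of a template, if $x,y,z$ are pairwise open then
\begin{equation}\label{eq: triple}
c(zx)+c(zy)\geq \min\bigl\{\alpha,\ \beta(1-w(xy))\bigr\}.
\end{equation}
The right-hand side of~\eqref{eq: triple} equals $\alpha$ whenever $w(xy)\leq\kappa/\beta$, and in particular when $xy$ is null.

\section{Averaging in neighbourhoods}\label{sec: nbhd}
We begin by applying~\eqref{eq: averaging} to a lightest pair in a set of pairwise open vertices.
\begin{lemma}\label{lem: lightest}
Let $S$ and $Y$ be disjoint sets such that each vertex of $S$ is open to each vertex of $S\cup Y$. Suppose that some pair in $S$ is not full, and let $\omega$ be the minimum weight of a pair in $S$.
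\begin{enumerate}[(i)]
\item If $\omega\leq 1/3$, then $\mu(S\cup Y)<3/(2\beta)$.
\item If $\omega\geq 1/3$, then $2\omega\mu(S)+(1-\omega)\mu(Y)<1/\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $x,y\in S$ with $w(xy)=\omega$. If $\omega\leq1/3$, then~\eqref{eq: triple} and~\eqref{eq: constants} give $c(zx)+c(zy)\geq 2\beta/3$ for all $z\in S\cup Y$. Part (i) follows from~\eqref{eq: averaging}.

If $\omega\geq 1/3$, then $\beta(1-\omega)\leq\alpha$, so $c(zx)+c(zy)\geq\beta(1-\omega)$ for $z\in Y$. By Proposition~\ref{prop: extremal}(ii) we have $\beta\omega\leq\alpha$, so every pair in $S$ costs at least $\beta\omega$. Part (ii) now follows from~\eqref{eq: averaging}.
\end{proof}
The next lemma controls the common neighbourhood of a null pair.
\begin{lemma}\label{lem: common}
Let $uv$ be a null pair and let $S:=N_T(u)\cap N_T(v)$. Then every pair in $S$ has weight greater than $1/3$. Moreover, if $\mu(S)\geq 1/5$, then every pair in $S$ is full.
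\end{lemma}
\begin{proof}
Full pairs have weight $1$, so we may assume that some pair in $S$ is not full. Let $Y:=(N_T(u)\cup N_T(v))\setminus S$. The sets $S$ and $Y$ satisfy the hypotheses of Lemma~\ref{lem: lightest}; let $\omega$ be as in that lemma.

A vertex $z\notin S\cup Y$ is open to both $u$ and $v$, so $c(zu)+c(zv)\geq\alpha$. By~\eqref{eq: averaging} and~\eqref{eq: constants},
\[\mu(S\cup Y)>1-\frac1\alpha\geq\frac{3}{2\beta}.\]
Lemma~\ref{lem: lightest}(i) therefore forces $\omega>1/3$, and Lemma~\ref{lem: lightest}(ii) gives
\[\frac1\beta>(3\omega-1)\mu(S)+(1-\omega)\mu(S\cup Y)\geq(3\omega-1)\mu(S)+\frac{3(1-\omega)}{2\beta}.\]
Rearranging and dividing by $3\omega-1$, we obtain $\mu(S)<1/(2\beta)\leq 1/5$.
\end{proof}
Finally, we exclude a configuration on four vertices.
\begin{lemma}\label{lem: four}
There are no edges $uu',vv'$ of $T$ such that $uv$, $uv'$, $u'v$ and $u'v'$ are all open and of weight at most $\kappa/\beta$.
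\end{lemma}
\begin{proof}
Suppose such edges exist. Each vertex $z$ is open to one of $u,u'$ and to one of $v,v'$. By~\eqref{eq: triple}, the total cost from $z$ to these four vertices is at least $\alpha\geq2$. This contradicts~\eqref{eq: averaging}.
\end{proof}

\section{Proof of Theorem~\ref{thm: template}}\label{sec: proof}
Our first step is to locate a pentagon in which all but at most one of the open pairs are null.
\begin{lemma}\label{lem: five}
There are five distinct vertices whose ten pairs have total multiplicity at most $1$.
\end{lemma}
\begin{proof}
Suppose not. Choose a probability distribution $p$ on $V$ minimising
\[\lambda:=\sum_{x,y}p(x)p(y)m(xy)\]
and, subject to this, having support $U$ as small as possible. By Proposition~\ref{prop: extremal}(iv), $\lambda<1/2$. By minimality,
\begin{equation}\label{eq: regular}
\sum_{z\in U}p(z)m(zv)=\lambda\qquad\textrm{for all }v\in U.
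\end{equation}
No two distinct vertices of $U$ have multiplicity $2$. Otherwise, by~\eqref{eq: regular} and the fact that $m(xx)=2$, we could move all the mass of one to the other without changing $\lambda$.

Consequently, if $x,y,y'\in U$ are distinct and $xy,xy'$ are null, then $yy'\in E(T)$, since an open pair $yy'$ would need weight $1$. As $T$ is triangle-free, each vertex of $U$ lies in at most two null pairs within $U$.

Let $Z$ be the graph on $U$ formed by the pairs of multiplicity $0$, that is, by the edges of $T$ and the null pairs. This graph is $K_4$-free. Indeed, by our supposition each vertex of $U$ outside a $K_4$ would send total multiplicity at least $2$ to it. The same holds for its own vertices, as $m(xx)=2$, and~\eqref{eq: regular} would give $4\lambda\geq2$.

By~\eqref{eq: regular} we have $p(N_Z(v))=1-\lambda+p(v)$. Hence any $u,v\in U$ satisfy
\begin{equation}\label{eq: codegree}
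p\bigl(N_Z(u)\cap N_Z(v)\bigr)\geq 1-2\lambda+p(u)+p(v)>p(u)+p(v).
\end{equation}
Choose $v\in U$ with $p(v)$ maximum. By~\eqref{eq: codegree}, each $u\in N_Z(v)$ has at least two $Z$-neighbours in $N_Z(v)$. If it has exactly two, then both have larger $p$-value than $u$.

Write $N_Z(v)=A\sqcup B$, where $A=N_T(v)\cap U$ and the vertices of $B$ form null pairs with $v$. The set $N_Z(v)$ is non-empty, so it has at least three vertices. Since $|B|\leq2$, we have $A\neq\emptyset$. Choose $u\in A$ with $p(u)$ maximum.

The set $B$ is a clique in $Z$ and $Z$ is $K_4$-free, so $u$ has at most one $Z$-neighbour in $B$. The set $A$ spans no edge of $T$, so all edges of $Z$ inside $A$ are null, and $u$ has at most one $Z$-neighbour in $A$. Thus $u$ has exactly two $Z$-neighbours in $N_Z(v)$. One of them lies in $A$ and has larger $p$-value than $u$, a contradiction.
\end{proof}
No three of the vertices given by Lemma~\ref{lem: five} are pairwise open, as their total weight would be less than $1$. So on these five vertices both $T$ and its complement are triangle-free, and hence both are $5$-cycles. Label the vertices $v_1,\ldots,v_5$, with indices modulo $5$, so that:
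\begin{itemize}
\item $v_iv_{i+2}\in E(T)$ for every $i$;
\item $v_1v_2$, $v_2v_3$, $v_3v_4$ and $v_4v_5$ are null;
\item $v_5v_1$ is open and has weight less than $1$, and so is not full.
\end{itemize}
For a vertex $z$, let $J(z):=\{j:\ zv_j\in E(T)\}$. This set is contained in a set of two consecutive indices. Thus $z$ is open to three consecutive vertices $v_j$, and hence to both ends of one of the four null pairs. By~\eqref{eq: triple}, $\sum_jc(zv_j)\geq\alpha$.

If $\kappa=0$, then $\alpha=5/2$ and this contradicts~\eqref{eq: averaging}. We may therefore assume that $\kappa>0$. By Proposition~\ref{prop: extremal}(iii), it now suffices to show that $r\geq1/10$.

\begin{definition}
For a vertex $z$, define its \emph{excess} $e(z)$ and its rescaled weights $\ell_j(z)$ by
\[e(z):=\frac1\kappa\Bigl(\sum_{j=1}^5c(zv_j)-\alpha\Bigr)\qquad\textrm{and}\qquad \ell_j(z):=\frac{\beta}{\kappa}w(zv_j).\]
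We say that $z$ is \emph{good} if $e(z)<2$.
\end{definition}
The excess is non-negative. Since $5/2-\alpha=\kappa/2$, inequality~\eqref{eq: averaging} gives
\begin{equation}\label{eq: budget}
\sum_z\mu(z)e(z)<\frac12.
\end{equation}
If $J(z)$ is one of $\emptyset$, $\{1\}$, $\{3\}$ or $\{5\}$, then $z$ is open to all the ends of two disjoint null pairs. Then $e(z)\geq\alpha/\kappa\geq2$, so $z$ is not good. Each good vertex therefore lies in exactly one of the sets
\[S_i:=\{z:\ J(z)=\{i+2,i+3\}\}\quad(1\leq i\leq 5),\]
\[E_2:=\{z:\ J(z)=\{4\}\},\qquad E_4:=\{z:\ J(z)=\{2\}\}.\]
Note that $S_i=N_T(v_{i+2})\cap N_T(v_{i+3})$, so Lemma~\ref{lem: common} applies to $S_i$ for every $i\neq3$.

Let $X_i$ be the set of good vertices in $S_i$ when $i\in\{1,3,5\}$, and in $S_i\cup E_i$ when $i\in\{2,4\}$. The vertices of $X_i$ have a common neighbour in $T$, so they are pairwise open. They are also open to $v_{i-1}$, $v_i$ and $v_{i+1}$. An open pair that is not full has weight at most $1-\kappa/\beta$. Hence, for $z,z'\in X_i$,
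\begin{equation}\label{eq: witness}
\textrm{if $zz'$ is not full, then }\ \ell_j(z)+\ell_j(z')\geq1\ \textrm{ for both }j\in\{i-1,i+1\}.
\end{equation}
Set
\[x_i:=\mu(X_i),\qquad B_i:=\sum_{z\in X_i}\mu(z)e(z),\qquad L_i:=\sum_{z,z'\in X_i}\mu(z)\mu(z')\bigl(1-\gamma(zz')\bigr),\]
and
\[D_i:=\Bigl(x_i-\frac15\Bigr)^2+\frac{B_i}{5}-L_i.\]
By~\eqref{eq: budget} we have $\sum_iB_i+2(1-\sum_ix_i)<1/2$. Counting only the pairs inside the five classes, we obtain
\begin{equation}\label{eq: r bound}
r\geq\sum_{i=1}^5(x_i^2-L_i)=\sum_{i=1}^5D_i+\frac15-\frac15\Bigl(\sum_{i=1}^5B_i+2\Bigl(1-\sum_{i=1}^5x_i\Bigr)\Bigr)>\sum_{i=1}^5D_i+\frac1{10}.
\end{equation}
It remains to prove that $\sum_iD_i\geq0$. We start with the two classes at the ends of the null path.

\begin{lemma}\label{lem: ends}
We have $D_1\geq0$ and $D_5\geq0$.
\end{lemma}
\begin{proof}
By symmetry it suffices to treat $D_1$. If $x_1\geq1/5$, then $L_1=0$ by Lemma~\ref{lem: common} and we are done. Suppose that $x_1<1/5$, and consider $z\in X_1$.

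\textbf{Case 1: $c(zv_1)=\alpha$.} Then $c(zv_2)+c(zv_5)=\kappa e(z)<2\kappa\leq\alpha$. Both costs are less than $\alpha$, so $e(z)=\ell_2(z)+\ell_5(z)$.

\textbf{Case 2: $c(zv_1)<\alpha$.} Put $t:=w(zv_1)$. Since $z,v_1\in S_1$, Lemma~\ref{lem: common} gives $t>1/3$, whence $\beta t\geq\kappa$. As $v_1v_2$ is null,
\[c(zv_1)+c(zv_2)\geq\beta t+\min\{\alpha,\beta(1-t)\}=\min\{\alpha+\beta t,\ \beta\}\geq\alpha+\kappa.\]
Since $z$ is good, it follows that $c(zv_5)<\alpha$ and that $e(z)\geq1+\ell_5(z)$.

Let $zz'$ be a pair in $X_1$ that is not full. Whichever cases $z$ and $z'$ fall into,~\eqref{eq: witness} yields $e(z)+e(z')\geq2$. Thus $1-\gamma(zz')\leq(e(z)+e(z'))/2$ for all pairs in $X_1$. Summing gives $L_1\leq x_1B_1\leq B_1/5$, so $D_1\geq0$.
\end{proof}
For the three middle classes, both $v_{i-1}v_i$ and $v_iv_{i+1}$ are null, and we can say more.
\begin{lemma}\label{lem: middle}
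Let $i\in\{2,3,4\}$. Every $z\in X_i$ satisfies $c(zv_i)=\alpha$ and $e(z)=\sum_{j\neq i}\ell_j(z)$. Moreover, $x_i<1/4$.
\end{lemma}
\begin{proof}
Put $t:=w(zv_i)$ and suppose that $\beta t<\alpha$. Both $zv_{i-1}$ and $zv_{i+1}$ have weight at least $1-t$, and $\beta(1-t)>\kappa$. Therefore
\[\sum_jc(zv_j)\geq\beta t+2\min\{\alpha,\beta(1-t)\}\geq\min\{2\alpha,\ \beta+\kappa\}\geq\alpha+2\kappa,\]
which is impossible for a good vertex. So $c(zv_i)=\alpha$. The other four costs sum to $\kappa e(z)<\alpha$, so $c(zv_j)=\kappa\ell_j(z)$ for $j\neq i$. Finally, $\alpha x_i<1/2$ by Proposition~\ref{prop: extremal}(i).
\end{proof}
For $i\in\{2,3,4\}$, put $H_i:=\sum_{z\in X_i}\mu(z)(\ell_{i-1}(z)+\ell_{i+1}(z))$. Summing~\eqref{eq: witness} gives $L_i\leq x_iH_i$. Hence
\begin{equation}\label{eq: loss}
L_i-\frac{H_i}{5}\leq\begin{cases}0&\textrm{if }x_i\leq1/5,\\ L_i\left(1-\frac1{5x_i}\right)&\textrm{if }x_i>1/5.\end{cases}
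\end{equation}
Since also $L_i\leq x_i^2$, we deduce that
\begin{equation}\label{eq: psi}
\Bigl(x_i-\frac15\Bigr)^2+\frac{H_i}5-L_i\geq\psi(x_i),\qquad\textrm{where }\ \psi(x):=\begin{cases}\left(\frac15-x\right)^2&\textrm{if }x\leq1/5,\\ \frac15\left(\frac15-x\right)&\textrm{if }x>1/5.\end{cases}
\end{equation}
Observe that $\psi(x)\geq\frac3{100}-\frac x5$ for all $x$: the difference is $(x-1/10)^2$ in the first range and $1/100$ in the second.

\begin{lemma}\label{lem: two four}
For $i\in\{2,4\}$, let $s_i:=\mu(X_i\cap S_i)$. Then
\[D_i\geq\max\Bigl\{0,\ \frac3{100}-\frac{s_i}5\Bigr\}.\]
\end{lemma}
\begin{proof}
By symmetry we may take $i=2$. We first show that the vertices of $X_2\cap E_2$ carry additional excess.
\begin{claim}
Every $z\in X_2\cap E_2$ satisfies $\ell_5(z)>1$.
\end{claim}
\begin{proof}
The vertex $z$ is open to $v_5$ and $v_1$, and $v_5v_1$ is not full, so $\ell_5(z)+\ell_1(z)\geq1$. By Lemma~\ref{lem: middle}, $\ell_5(z)+\ell_1(z)+\ell_3(z)=e(z)<2$. Hence $\ell_3(z)<1$. If also $\ell_5(z)\leq1$, then the edges $zv_4$ and $v_3v_5$ of $T$ contradict Lemma~\ref{lem: four}.
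\end{proof}
Write $y:=\mu(X_2\cap E_2)=x_2-s_2$. By the claim and Lemma~\ref{lem: middle}, $B_2\geq H_2+y$. So~\eqref{eq: psi} gives
\[D_2\geq\psi(x_2)+\frac y5\geq\frac3{100}-\frac{s_2}5.\]
It remains to show that $D_2\geq0$. If $x_2\leq1/5$, then $\psi(x_2)\geq0$. If $s_2\leq1/5<x_2$, then $\psi(x_2)+y/5=(1/5-s_2)/5\geq0$.

Finally, suppose that $s_2>1/5$. By Lemma~\ref{lem: common} all pairs in $S_2$ are full, so $L_2\leq2x_2y$. By~\eqref{eq: loss} and the bound $x_2<1/4$,
\[L_2-\frac{H_2}5\leq2y\Bigl(x_2-\frac15\Bigr)\leq\frac y{10}.\]
As $B_2\geq H_2+y$, we again get $D_2\geq0$.
\end{proof}
Lemma~\ref{lem: common} does not apply to the third class, because $v_5v_1$ need not be null. We show that any deficit in this class is made up by its two neighbours.
\begin{lemma}\label{lem: three}
We have $D_2+D_3+D_4\geq0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem: middle}, $B_3=H_3$, so $D_3\geq\psi(x_3)$. If $x_3\leq1/5$ or $L_3=0$, then $D_3\geq0$ and Lemma~\ref{lem: two four} finishes the proof. We may thus assume that $x_3=1/5+d$ with $d>0$, and that some pair in $X_3$ is not full. In this case $D_3\geq-d/5$.

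Let $1-\delta$ be the minimum weight of a pair in $X_3$, attained by $zz'$. Proposition~\ref{prop: extremal}(ii) gives $\delta\geq\kappa/\beta>0$. Using the open triples $zz'v_2$ and $zz'v_4$, together with Lemma~\ref{lem: middle}, we have
\[2\delta\leq\frac\kappa\beta\bigl(\ell_2(z)+\ell_2(z')+\ell_4(z)+\ell_4(z')\bigr)=\frac\kappa\beta\bigl(e(z)+e(z')\bigr).\]
Hence $\delta<2\kappa/\beta\leq2/3$.

The vertices of $S_3$ share the $T$-neighbour $v_5$ with those of $S_2$, and the $T$-neighbour $v_1$ with those of $S_4$. We may therefore apply Lemma~\ref{lem: lightest}(ii) with $S=X_3$ and $Y=S_2\cup S_4$, obtaining
\[2(1-\delta)x_3+\delta(s_2+s_4)<\frac1\beta.\]
Now $2x_3-1/\beta=2d+\kappa/(5\beta)$ is positive. Using $\delta<2\kappa/\beta$ and then $\beta\geq3\kappa$, we get
\[s_2+s_4<2x_3-\frac{2x_3-1/\beta}{\delta}<\frac25+2d-\frac{\beta d}{\kappa}-\frac1{10}\leq\frac3{10}-d.\]
By Lemma~\ref{lem: two four},
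\[D_2+D_4\geq\frac6{100}-\frac{s_2+s_4}5>\frac d5\geq-D_3,\]
as required.
\end{proof}
Lemmas~\ref{lem: ends} and~\ref{lem: three} show that $\sum_iD_i\geq0$. By~\eqref{eq: r bound} we have $r>1/10$, contradicting Proposition~\ref{prop: extremal}(iii). This proves Theorem~\ref{thm: template}, and with it Theorem~\ref{thm: main}. \qed

\section{Further questions and conjectures}\label{sec: further}
We close with three problems left open by this work.

\textbf{The remaining case of Conjecture~\ref{conj: Jacobson}.} By~\eqref{eq: gap}, it remains to treat colourings in which $\tau$ exceeds $\nu$ by $\Omega(n^2)$ in both colours. Our argument depends on the integrality of the cover of $G$, which is what makes the graph $T$ triangle-free. A fractional cover of $G$ may give positive weight to all three edges of many triangles, and neither Proposition~\ref{prop: extremal}(iv) nor the lemmas of Section~\ref{sec: nbhd} carry over as they stand. We nevertheless expect Theorem~\ref{thm: main} to hold with $\nu(G)$ in place of $\tau(G)$. In symmetric form, this is the following common strengthening of Conjecture~\ref{conj: Jacobson} and the Gruslys--Letzter theorem.
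\begin{conjecture}
Every $n$-vertex graph $G$ satisfies
\[3\max\{\nu(G),\nu(\overline G)\}+2\min\{\nu(G),\nu(\overline G)\}\geq\frac{n^2}4-o(n^2).\]
\end{conjecture}

\textbf{Smaller values of $x$.} Theorem~\ref{thm: function} and Construction~\ref{con: four parts} show that the least $x_0$ for which $f(x)=1/10-x$ throughout $[x_0,1/10]$ lies between $1/25$ and $1/20$.
\begin{question}
Is $x_0=1/25$? What is the value of $f(x)$ for $0<x<x_0$?
\end{question}

\textbf{Stability.} It is natural to ask whether every graph with $\max\{\tau(G),\nu(\overline G)\}\leq n^2/20+o(n^2)$ is within $o(n^2)$ edges of a graph from Construction~\ref{con: pentagon}. There is a close competitor with a very different structure. In Construction~\ref{con: four parts}, take $C$ empty, let $|A|=(3-\sqrt6)n$, and split the other vertices equally between $B_1$ and $B_2$. Both $\tau(G)$ and $\nu(\overline G)$ are then at most $(5/2-\sqrt6+o(1))n^2$, and $5/2-\sqrt6=0.0505\ldots$

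\begin{thebibliography}{99}
\bibitem{Erdos97} P.~Erd\H{o}s, Some recent problems and results in graph theory, \emph{Discrete Math.} \textbf{164} (1997), 81--85.

\bibitem{EFGJL01} P.~Erd\H{o}s, R.~J. Faudree, R.~J. Gould, M.~S. Jacobson and J.~Lehel, Edge disjoint monochromatic triangles in 2-colored graphs, \emph{Discrete Math.} \textbf{231} (2001), 135--141.

\bibitem{FalgasRavry21} V.~Falgas-Ravry, On an extremal problem for locally sparse multigraphs, arXiv preprint (2021).

\bibitem{FurediKundgen02} Z.~F\"uredi and A.~K\"undgen, Tur\'an problems for integer-weighted graphs, \emph{J. Graph Theory} \textbf{40} (2002), 195--225.

\bibitem{GruslysLetzter20} V.~Gruslys and S.~Letzter, Monochromatic triangle packings in red-blue graphs, arXiv:2008.05311 (2020).

\bibitem{HaxellRodl01} P.~E. Haxell and V.~R\"odl, Integer and fractional packings in dense graphs, \emph{Combinatorica} \textbf{21} (2001), 13--38.

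\bibitem{KeevashSudakov04} P.~Keevash and B.~Sudakov, Packing triangles in a graph and its complement, \emph{J. Graph Theory} \textbf{47} (2004), 203--216.

\bibitem{KLMP19} D.~Kr\'al', B.~Lidick\'y, T.~L. Martins and Y.~Pehova, Decomposing graphs into edges and triangles, \emph{Combin. Probab. Comput.} \textbf{28} (2019), 465--472.

\bibitem{Krivelevich95} M.~Krivelevich, On a conjecture of Tuza about packing and covering of triangles, \emph{Discrete Math.} \textbf{142} (1995), 281--286.

\bibitem{MotzkinStraus65} T.~S. Motzkin and E.~G. Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} \textbf{17} (1965), 533--540.

\bibitem{Tyomkyn21} M.~Tyomkyn, Many disjoint triangles in co-triangle-free graphs, \emph{Combin. Probab. Comput.} \textbf{30} (2021), 153--162.

\bibitem{Yuster07} R.~Yuster, Packing cliques in graphs with independence number 2, \emph{Combin. Probab. Comput.} \textbf{16} (2007), 805--817.
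\end{thebibliography}

\end{document}
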